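\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Propr}{Property}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}[1]{\mathcal{F}(#1)}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{A direct approach to free spaces over some proper metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dalet's theorem that $\F{M}$ is isometrically a dual space with the metric approximation property when $M$ is countable and proper. Both conclusions come from one explicit construction of finite-rank operators. We also recover her results on proper ultrametric spaces, including the isomorphism between the predual and $c_0(\N)$.
\end{abstract}

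\maketitle

\section{Introduction}

Let $(M,d)$ be a metric space with a base point $0$. We write $\norm{f}_L$ for the Lipschitz constant of $f:M\to\mathbb{R}$, and $Lip_0(M)$ for the Banach space of Lipschitz functions with $f(0)=0$, normed by $\norm{\cdot}_L$. The evaluations $\delta_x:f\mapsto f(x)$ satisfy $\norm{\delta_x-\delta_y}=d(x,y)$. Their closed linear span in $Lip_0(M)^*$ is the Lipschitz-free space $\F{M}$; see \cite{GK,W}.

A Banach space $X$ has the approximation property (AP) if its identity can be approximated, uniformly on each compact set, by finite-rank operators. If the norms of these operators can be bounded by a fixed constant we speak of the bounded approximation property (BAP), and if this constant can be $1$, of the metric approximation property (MAP).

\medskip

\noindent The free space over a compact metric space may fail the AP, as Godefroy and Ozawa showed \cite{GO}. Dalet proved that $\F{M}$ is a dual space with the MAP when $M$ is countable and compact \cite{D1}, and then when $M$ is proper and either countable or ultrametric \cite{D2}. In the countable case she builds separating functions along the Cantor--Bendixson derivation and deduces duality from a theorem of Petunin and Plichko. A transfinite induction based on Kalton's decomposition \cite{K} then gives the BAP, and a theorem of Grothendieck upgrades it to the MAP.

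The duality is now well understood. It follows from Weaver's separation criterion \cite{W} and the fact that a countable set of distances is Lebesgue null (compare \cite{APP}), and it is a special case of the results of Aliaga, Gartland, Petitjean and Proch\'azka on purely $1$-unrectifiable spaces \cite{AGPP}. For the MAP in the countable case we know of no earlier proof other than Dalet's. The AP has been extended to larger classes, including all countable complete spaces \cite{ANPP,Ga}, but these extensions take her theorem as an input. According to the recent preprint \cite{O}, the BAP can fail for countable complete spaces.

\medskip

\noindent In this note we prove the theorems of \cite{D2} directly. A linear operator of norm arbitrarily close to $1$ can make every Lipschitz function constant near a given point. We apply such operators at one point after another. By compactness, after finitely many steps all functions have become constant on the pieces of one finite partition. The composite operator therefore has finite rank, and it gives the MAP and the duality together. No ordinals are involved, and the only theorems we invoke are those of Hahn--Banach and of Riesz on the dual of $C_0$.

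Several ingredients are borrowed. Logarithmic cut-offs are classical, and Kalton used logarithmic weights on free spaces in \cite[Lemma 4.2]{K}. Dalet's separating functions are also obtained by successive flattenings, performed on the real line and controlled by a convergent product. The representation of functionals by measures in Lemma \ref{dual} goes back to de Leeuw \cite{dL}; see also \cite{J,W}. In Section 3, the retractions and the rounding of the metric come from C\'uth and Doucha \cite{CD}. Our contribution is the construction of Lemma \ref{construction}, which replaces both ordinal arguments.

\section{Countable proper metric spaces}

We write $B(x,r)$ and $\overline{B}(x,r)$ for open and closed balls. The space $M$ is \emph{proper} when all its closed balls are compact. For $x\neq y$ put
$$m_{x,y}=\frac{\delta_x-\delta_y}{d(x,y)}\in\F{M}.$$
Let $lip_0(M)$ consist of those $f\in Lip_0(M)$ for which $m_{x,y}(f)\to0$ uniformly as $d(x,y)\to 0$. Dalet's predual is
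$$S=\Big\{f\in lip_0(M);\ \lim_{r\to+\infty}\ \sup_{\substack{x\text{ or }y\notin\overline{B}(0,r)\\ x\neq y}}|m_{x,y}(f)|=0\Big\},$$
where $\sup\emptyset=0$. Both conditions pass to norm limits, so $S$ is a closed subspace of $Lip_0(M)$.

\begin{thm}[Dalet]\label{main}
If $M$ is countable and proper, then $\gamma\mapsto\gamma|_S$ is a linear isometry from $\F{M}$ onto $S^*$.
\end{thm}

\noindent We first describe the operators we are looking for.

\begin{defn}\label{def}
Let $A\subset M$ be a finite set containing $0$ and let $\varepsilon>0$. An \emph{$(A,\varepsilon)$-discretization} is a linear operator $T$ on $Lip_0(M)$ such that:
\begin{enumerate}
\item $\norm{T}\leq e^{\varepsilon}$, and $Tf=f$ on $A$ for every $f$;
\item there is a finite partition of $M$ such that every $Tf$ is constant on each piece, and every $Tf$ has bounded support;
\item $T^*$ maps $\F{M}$ into itself.
\end{enumerate}
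\end{defn}

\noindent Their construction needs a single estimate. Given $p\in M$ and $0<r<R$, set
\begin{equation}\label{chi}
\eta=\frac{1}{\log(R/r)},\qquad
\chi(x)=\begin{cases}
0,& d(x,p)\leq r,\\
\eta\log\big(d(x,p)/r\big),& r\leq d(x,p)\leq R,\\
1,& d(x,p)\geq R.
\end{cases}
\end{equation}
We can make $\eta$ as small as we like, either by decreasing $r$ or by increasing $R$.

\begin{lem}\label{cutoff}
Let $w$ be $\chi$ or $1-\chi$. If $f$ is Lipschitz and $g=wf+(1-w)f(p)$, then $\norm{g}_L\leq(1+\eta)\norm{f}_L$.
\end{lem}

\begin{proof}
Subtracting a constant, assume that $f(p)=0$. Let $x,y\in M$, labelled so that $s=d(y,p)\leq t=d(x,p)$. We have
$$g(x)-g(y)=w(x)\big(f(x)-f(y)\big)+\big(w(x)-w(y)\big)f(y).$$
The first term has modulus at most $\norm{f}_Ld(x,y)$. The second vanishes if $s=0$, and otherwise has modulus at most
\[
\eta\log(t/s)\cdot s\norm{f}_L\leq\eta\,(t-s)\norm{f}_L\leq\eta\norm{f}_Ld(x,y).\qedhere
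\]
\end{proof}

\begin{lem}\label{construction}
A countable proper metric space has an $(A,\varepsilon)$-discretization for all $A$ and $\varepsilon$.
\end{lem}

\begin{proof}
Fix an enumeration of $M$. Only countably many numbers are distances between points of $M$, and a ball whose radius is not one of them is clopen. We construct disjoint clopen sets $V_0,V_1,\dots$ and operators $T_0,T_1,\dots$ on $Lip_0(M)$, using \eqref{chi} with new parameters at each step.

\medskip

\noindent\emph{Step $0$.} Take $p=0$ and $r$ with $A\subset B(0,r)$. Choose $R>r$ so that $\eta\leq\varepsilon/2$ and $B(0,R)$ is clopen. Put
$$V_0=M\setminus B(0,R),\qquad T_0f=(1-\chi)f.$$
Then $T_0f=f$ on $A$ and $T_0f=0$ on $V_0$.

\medskip

\noindent\emph{Step $n\geq1$.} If $V_0,\dots,V_{n-1}$ cover $M$, stop. Otherwise let $p$ be the first point they do not cover. These sets are closed, so there is $R>0$ such that $B(p,R)$ meets none of them and contains no point of $A\setminus\{p\}$. Choose $0<r<R$ so that $\eta\leq2^{-n-1}\varepsilon$ and $B(p,r)$ is clopen. Put
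$$V_n=B(p,r),\qquad T_nf=\chi f+(1-\chi)f(p).$$
Then $T_nf$ is constant on $V_n$. It agrees with $f$ at $p$ and outside $B(p,R)$, hence on $A\cup V_0\cup\dots\cup V_{n-1}$. In particular it vanishes at $0$.

\medskip

\noindent The process stops. Otherwise every point of the enumeration would eventually be covered, and $V_1,V_2,\dots$ would be infinitely many disjoint nonempty open sets covering the compact set $M\setminus V_0$, which is impossible.

So $M=V_0\cup\dots\cup V_N$ for some $N$. Let $T=T_N\cdots T_1T_0$. No factor changes the values on $A$, and Lemma \ref{cutoff} gives
$$\norm{T}\leq\prod_{n=0}^N(1+2^{-n-1}\varepsilon)\leq e^\varepsilon.$$
The factor $T_n$ makes a function constant on $V_n$, and the later factors do not change it there. Thus $Tf$ is constant on each $V_n$ and zero on $V_0$. Finally, each $T_n^*\delta_x$ is a linear combination of at most two evaluations, so every $T_n^*$ preserves $\F{M}$, and so does $T^*$.
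\end{proof}

\noindent The next lemma does not require countability, and will serve again in Section 3.

\begin{lem}\label{dual}
Let $M$ be a proper metric space.
\begin{enumerate}
\item[(a)] If $g\in Lip_0(M)$ has finite range and bounded support, then $g\in S$.
\item[(b)] Every $\varphi\in S^*$ is the restriction of an element of $\F{M}$.
\item[(c)] If $M$ has an $(A,\varepsilon)$-discretization for all $A$ and $\varepsilon$, then $\norm{\gamma|_S}=\norm{\gamma}$ for every $\gamma\in\F{M}$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A Lipschitz function with finite range satisfies $g(x)=g(y)$ whenever $d(x,y)$ is small enough, so $g\in lip_0(M)$. If $g$ vanishes outside $\overline{B}(0,\rho)$, $r>\rho$ and $x\notin\overline{B}(0,r)$, then $|m_{x,y}(g)|\leq\norm{g}_\infty/(r-\rho)$ for all $y\neq x$.

(b) The space $\widetilde M=\{(x,y)\in M^2;\ x\neq y\}$ is locally compact, and the sets
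\begin{equation}\label{Kr}
K_r=\{(x,y)\in\overline{B}(0,r)^2;\ d(x,y)\geq1/r\}
\end{equation}
are compact. For $f\in S$, the definition of $S$ says that the continuous function $(x,y)\mapsto m_{x,y}(f)$ is uniformly small outside $K_r$ when $r$ is large. This embeds $S$ isometrically into $C_0(\widetilde M)$. By the theorems of Hahn--Banach and Riesz, there is a finite signed Borel measure $\mu$ on $\widetilde M$ with $\varphi(f)=\int m_{x,y}(f)\,d\mu(x,y)$ for all $f\in S$. Then $\varphi$ is the restriction of
$$\gamma=\int m_{x,y}\,d\mu(x,y)\in\F{M}.$$
For countable $M$ this is an absolutely convergent series. In general it is the Bochner integral of a bounded continuous map into the separable space $\F{M}$.

(c) By density we may assume that $\gamma\in\operatorname{span}\{\delta_a;\ a\in A\}$, with $A$ finite and $0\in A$. Let $T$ be an $(A,\varepsilon)$-discretization and let $\norm{f}_L\leq1$. Since $Tf\in S$ by (a),
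$$|\gamma(f)|=|\gamma(Tf)|\leq e^\varepsilon\norm{\gamma|_S}.$$
As $\varepsilon$ is arbitrary, $\norm{\gamma}\leq\norm{\gamma|_S}$. The reverse inequality is trivial.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The restriction map is onto by Lemma \ref{dual}(b), and isometric by Lemmas \ref{construction} and \ref{dual}(c).
\end{proof}

\noindent The same operators give the approximation property, independently of the duality.

\begin{thm}[Dalet]\label{map}
If $M$ is countable and proper, then $\F{M}$ has the MAP.
\end{thm}

\begin{proof}
Let $K\subset\F{M}$ be compact and $\varepsilon>0$. Choose a finite set $A\ni0$ such that every $\gamma\in K$ is within $\varepsilon$ of $E=\operatorname{span}\{\delta_a;\ a\in A\}$. Let $T$ be an $(A,\varepsilon)$-discretization and let $Q$ be the restriction of $T^*$ to $\F{M}$. By Definition \ref{def}, $Q$ is a finite-rank operator on $\F{M}$ which is the identity on $E$, and $\norm{Q}\leq e^\varepsilon$. Hence $e^{-\varepsilon}Q$ has norm at most $1$, and for $\gamma\in K$,
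\[
\norm{e^{-\varepsilon}Q\gamma-\gamma}\leq e^{-\varepsilon}\norm{Q\gamma-\gamma}+(1-e^{-\varepsilon})\norm{\gamma}\leq\varepsilon\,(2+\norm{\gamma}).\qedhere
\]
\end{proof}

\section{Ultrametric spaces}

In this section $d$ is an \emph{ultrametric}: $d(x,z)\leq\max\{d(x,y),d(y,z)\}$ for all $x,y,z$. We use two immediate consequences of this inequality.

\begin{Propr}\label{P1}
If $d(x,y)<d(x,z)$, then $d(y,z)=d(x,z)$.
\end{Propr}

\begin{Propr}\label{P2}
Every point of a closed ball is a center of that ball.
\end{Propr}

\begin{thm}[Dalet]\label{ultra}
If $M$ is proper and ultrametric, then $\F{M}$ has the MAP and $\gamma\mapsto\gamma|_S$ is a linear isometry from $\F{M}$ onto $S^*$.
\end{thm}

\begin{proof}
By Lemma \ref{dual} and the proof of Theorem \ref{map}, it suffices to find discretizations. Let $A=\{a_0=0,a_1,\dots,a_k\}$. As in \cite{CD}, let $\pi(x)$ be the point of least index among the points of $A$ nearest to $x$.

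If $d(x,y)<\dist(x,A)$, then $d(x,a)=d(y,a)$ for all $a\in A$ by Property \ref{P1}, so $\pi(x)=\pi(y)$. The same holds if $d(x,y)<\dist(y,A)$. In the remaining case,
$$d(\pi(x),\pi(y))\leq\max\{d(\pi(x),x),\,d(x,y),\,d(y,\pi(y))\}=d(x,y).$$
So $\pi$ is a $1$-Lipschitz retraction onto $A$. If $d(0,x)>\max_id(0,a_i)$, then all points of $A$ are equidistant from $x$, and $\pi(x)=0$. Therefore $Tf=f\circ\pi$, for which $T^*\delta_x=\delta_{\pi(x)}$, is an $(A,\varepsilon)$-discretization for every $\varepsilon>0$.
\end{proof}

\noindent It remains to identify the predual. We exclude finite $M$, for which $S$ is finite-dimensional.

\begin{thm}[Dalet]
If $M$ is infinite, proper and ultrametric, then $S$ is isomorphic to $c_0(\N)$.
\end{thm}

\begin{proof}
Rounding each nonzero distance up to a power of $2$ gives a proper ultrametric lying between $d$ and $2d$, and only replaces the norm of $S$ by an equivalent one. So assume that all nonzero distances are powers of $2$.

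Let $x_0=0,x_1,x_2,\dots$ be a dense sequence of distinct points. For $n\geq1$ put $d_n=\dist(x_n,\{x_0,\dots,x_{n-1}\})$, and let $n'<n$ be the least index with $d(x_n,x_{n'})=d_n$. Then
\begin{equation}\label{double}
d_{n'}\geq2d_n\qquad\text{whenever }n'\neq0.
\end{equation}
Indeed, otherwise $d_{n'}\leq d_n$, so $d(x_n,x_{n''})\leq d_n$, contradicting the minimality of $n'$. Define
$$J:Lip_0(M)\to\ell_\infty,\qquad Jf=\big(m_{x_n,x_{n'}}(f)\big)_{n\geq1}.$$
Clearly $\norm{J}\leq1$. The equation $Jf=b$ means that
\begin{equation}\label{rec}
f(x_n)=f(x_{n'})+b_nd_n\qquad(n\geq1).
\end{equation}
Together with $f(x_0)=0$ this determines $f$ on the dense sequence, so $J$ is injective.

Conversely, given $b\in\ell_\infty$, define $f$ on the sequence by $f(x_0)=0$ and \eqref{rec}. Let $i\neq j$ and $t=d(x_i,x_j)$, and let $x_k$ be the first term of the sequence in the ball $B=\overline{B}(x_i,t)=\overline{B}(x_j,t)$. If $x_n\in B$ and $n\neq k$, then $d_n\leq d(x_n,x_k)\leq t$, so $x_{n'}\in B$ by Property \ref{P2}. Hence the path $x_i,x_{i'},x_{i''},\dots$ reaches $x_k$ in steps of length at most $t$. By \eqref{double} these lengths add up to at most $2t$. The same is true starting from $x_j$, so
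$$|f(x_i)-f(x_j)|\leq4t\norm{b}_\infty.$$
Thus $f$ extends to an element of $Lip_0(M)$, and $J$ is an isomorphism onto $\ell_\infty$.

We finish by showing that $J(S)=c_0$. With $K_r$ as in \eqref{Kr}, the points $x_n$ such that $(x_n,x_{n'})\in K_r$ are $1/r$-separated and lie in the compact ball $\overline{B}(0,r)$. There are therefore finitely many of them for each $r$, which gives $J(S)\subset c_0$.

Now let $f=J^{-1}e_n$, where $e_n$ is the $n$-th unit vector. By \eqref{rec}, $f(x_i)=d_n$ if the path $x_i,x_{i'},\dots$ passes through $x_n$, and $f(x_i)=0$ otherwise. In the first case $d(x_i,x_n)\leq d_n$ by \eqref{double}. By continuity $f$ takes only two values and has bounded support, so $f\in S$ by Lemma \ref{dual}(a). The closed subspace $J(S)$ of $c_0$ thus contains every $e_n$, and equals $c_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGPP} R. J. Aliaga, C. Gartland, C. Petitjean and A. Proch\'azka, \emph{Purely 1-unrectifiable metric spaces and locally flat Lipschitz functions}, Trans. Amer. Math. Soc. \textbf{375} (2022); arXiv:2103.09370.

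\bibitem{ANPP} R. J. Aliaga, C. No\^us, C. Petitjean and A. Proch\'azka, \emph{Compact reduction in Lipschitz free spaces}, Studia Math. \textbf{260} (2021); arXiv:2004.14250.

\bibitem{APP} R. J. Aliaga, C. Petitjean and A. Proch\'azka, \emph{Embeddings of Lipschitz-free spaces into $\ell_1$}, J. Funct. Anal. \textbf{280} (2021); arXiv:1909.05285.

\bibitem{CD} M. C\'uth and M. Doucha, \emph{Lipschitz-free spaces over ultrametric spaces}, Mediterr. J. Math. \textbf{13} (2016); arXiv:1411.2434.

\bibitem{D1} A. Dalet, \emph{Free spaces over countable compact metric spaces}, Proc. Amer. Math. Soc. \textbf{143} (2015), 3537--3546.

\bibitem{D2} A. Dalet, \emph{Free spaces over some proper metric spaces}, Mediterr. J. Math. \textbf{12} (2015); arXiv:1404.3939.

\bibitem{Ga} C. Gartland, \emph{Lipschitz free spaces over locally compact metric spaces}, Studia Math. \textbf{258} (2021); arXiv:2004.11951.

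\bibitem{GK} G. Godefroy and N. J. Kalton, \emph{Lipschitz-free Banach spaces}, Studia Math. \textbf{159} (2003), 121--141.

\bibitem{GO} G. Godefroy and N. Ozawa, \emph{Free Banach spaces and the approximation properties}, Proc. Amer. Math. Soc. \textbf{142} (2014), 1681--1687.

\bibitem{J} J. A. Johnson, \emph{Banach spaces of Lipschitz functions and vector-valued Lipschitz functions}, Trans. Amer. Math. Soc. \textbf{148} (1970), 147--169.

\bibitem{K} N. J. Kalton, \emph{Spaces of Lipschitz and H\"older functions and their applications}, Collect. Math. \textbf{55} (2004), 171--217.

\bibitem{dL} K. de Leeuw, \emph{Banach spaces of Lipschitz functions}, Studia Math. \textbf{21} (1961/62), 55--66.

\bibitem{O} OpenAI, \emph{A uniformly discrete counterexample to bounded approximation in Lipschitz-free spaces}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem{W} N. Weaver, \emph{Lipschitz Algebras}, 2nd ed., World Scientific, 2018.

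\end{thebibliography}

\end{document}
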